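# Motivic Chern classes of Schubert cells and homogeneous vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We multiply the motivic Chern class of a Schubert cell in $G/P$ by an irreducible homogeneous vector bundle and expand the product in motivic Chern classes of cells. For a globally generated bundle we give a subtraction-free formula for the coefficients in the variables $-y$, $1+y$ and the characters of the torus. It is valid for every reductive group and every parabolic subgroup. Among irreducible bundles this positivity characterizes the globally generated ones. A limit gives inequalities for Chern–Schwartz–MacPherson classes of Richardson cells, of the kind predicted by Kumar's positivity conjecture. That conjecture itself is not settled here.

---

Characteristic classes of Borel orbits are computed by Demazure–Lusztig operators. This was shown for Schubert cells in [AM, AMSS2], and for square-zero upper-triangular matrices by Rudnicki and Weber [RW]. The latter paper recovers the classes of Schubert calculus and the trigonometric weight functions. It touches on their products in two examples and leaves the subject there. The recursions determine every product, but they involve subtraction and do not show the sign of the answer.

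The main open question about signs is a conjecture of Kumar [Ku]. It says that a Schubert class times the Chern–Schwartz–MacPherson class of a Schubert cell is a nonnegative combination of classes of cells, see also [FGX, §9]. In type A it would follow from the nonnegativity conjecture of Fomin and Kirillov, which has recently been disproved [Lee]. The multiplication rules closest to our subject are the following.

- For line bundles, in all types, there is the Chevalley formula of Mihalcea, Naruse and Su [MNS]. It comes from the alcove path formulas of Ram [Ra] and Lenart–Postnikov [LP].
- For special classes of tautological bundles in type A there are Pieri formulas, in cohomology [FGX] and in the K-theory of Grassmannians [FGSX].
- The signs in the product of two Segre–Schwartz–MacPherson classes were determined by Schürmann, Simpson and Wang [SSW].

We treat irreducible homogeneous bundles of any rank. For a Grassmannian these are the tensor products of Schur functors of the two tautological bundles. Such a bundle can be filtered by line bundles on $G/B$, but most of these are not nef, and their Chevalley expansions have both signs.

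Put $q=-y$. Let $\Lambda$ be the character lattice of the maximal torus, and let
$$\mathcal P=\text{the set of finite sums of the terms }\ q^a(1-q)^b e^\eta,\qquad a,b\ge 0,\ \eta\in\Lambda .$$

**Theorem** (Theorems 4.2 and 4.3). *Let $\mathcal V$ be an irreducible homogeneous vector bundle on $G/P$. Write*
$$[\mathcal V]\cdot \mathrm{mC}(X_w^\circ\subset G/P)=\sum_u C_{w,u}(\mathcal V)\;\mathrm{mC}(X_u^\circ\subset G/P)\in K_T(G/P)[y].$$
*All the coefficients $C_{w,u}(\mathcal V)$ belong to $\mathcal P$ if and only if $\mathcal V$ is globally generated. In that case they are given by the subtraction-free formula (6).*

The proof replaces the bundle by a combination of Hall–Littlewood polynomials of the Levi subgroup. Each of these acts through a single nef line bundle on a bigger flag variety. The ingredients are known. The relation between Hall–Littlewood polynomials and motivic Chern classes appears in [MNS]. Passing through Kostka–Foulkes polynomials is also how Schur polynomials are expanded in Demazure $t$-atoms [Al]; see [DJL] for related product rules. What is added here is the resulting multiplication rule for $G/P$, its converse and the cohomological consequence in §5.

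The result falls short of Kumar's conjecture. That conjecture concerns all Schubert classes, one degree at a time. Theorem 5.1 concerns volume classes of flag bundles, summed over the degrees.

Content: We fix the notation in §1. In §2 we recall the case of line bundles, with a proof adapted to our conventions. Hall–Littlewood classes are treated in §3 and the main theorem is proved in §4. The last section is devoted to Chern–Schwartz–MacPherson classes.

## 1. Notation

Let $G$ be a connected complex reductive group. Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. The Levi subgroup $L\supset T$ of $P$ has Weyl group $W_P\subset W$ and positive roots $\Phi_P^+$. The set of minimal representatives of $W/W_P$ is denoted by $W^P$. For $w\in W^P$ let $X_w^\circ=BwP/P$. Let $\pi:G/B\to G/P$ be the projection.

For $\mu\in\Lambda$ let $\mathcal L_\mu=G\times^B\mathbb C_{-\mu}$, and let $x^\mu\in K_T(G/B)$ be its class. This bundle is globally generated exactly when $\mu$ is dominant. The cotangent bundle of $G/B$ has the class $\sum_{\alpha>0}x^{-\alpha}$.

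The irreducible homogeneous bundles on $G/P$ are
$$\mathcal V_\lambda=\pi_*\mathcal L_\lambda,\qquad \lambda \text{ dominant for } L .$$
The class $\pi^*[\mathcal V_\lambda]$ is the Weyl character $\chi_\lambda(x)$ of $L$. By the Borel–Weil theorem $\mathcal V_\lambda$ is globally generated if and only if $\lambda$ is dominant for $G$. From now on "dominant" without qualification refers to $G$.

The motivic Chern class is additive and commutes with proper push-forward. For a smooth variety $M$ we have $\mathrm{mC}(\mathrm{id}_M)=\lambda_y(T^*M)$. For a smooth map $\rho$ there is the Verdier–Riemann–Roch formula
$$\lambda_y(T^*_\rho)\cdot\rho^*\mathrm{mC}(Z)=\mathrm{mC}(\rho^{-1}Z),\tag{1}$$
see [BSY, AMSS2]. We abbreviate
$$m_b=\mathrm{mC}(BbB/B\subset G/B),\qquad m^P_w=\mathrm{mC}(X_w^\circ\subset G/P).$$
The classes $m_w^P$ form a basis over the fraction field of $K_T(pt)[y]$, since their restrictions to the fixed points form a triangular matrix with nonzero diagonal.

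If $u\in W^P$ and $c\in uW_P$, then $BcB/B\to X_u^\circ$ is a bundle of affine spaces, and
$$\pi_*m_c=q^{\ell(c)-\ell(u)}\,m^P_u .\tag{2}$$

Let $\partial_i f=(f-x^{-\alpha_i}s_if)/(1-x^{-\alpha_i})$ be the Demazure operator, and let
$$\mathcal T_i=(1-q\,x^{-\alpha_i})\,\partial_i-1 .$$
By [AMSS2] these operators satisfy the braid relations and $\mathcal T_i^2=(q-1)\mathcal T_i+q$. Moreover $\mathcal T_i(m_b)=m_{bs_i}$ whenever $bs_i>b$. A direct computation gives
$$\mathcal T_i\,x^\mu-x^{s_i\mu}\,\mathcal T_i=(q-1)\,\frac{x^\mu-x^{s_i\mu}}{1-x^{\alpha_i}} .\tag{3}$$

## 2. Line bundles

Let $\widehat W=W\ltimes\Lambda$ be the extended affine Weyl group, with the translations denoted by $t_\nu$. We choose its length function so that
$$\ell(ct_\nu)=\ell(c)+\ell(t_\nu)\qquad\text{for } c\in W \text{ and dominant }\nu .$$

Fix a dominant weight $\mu$ and a reduced expression $t_\mu^{-1}=\omega\,s_{i_r}\cdots s_{i_1}$ with $\ell(\omega)=0$. Fix also a weight $\nu$ deep in the dominant chamber.

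**Definition 2.1.** A *$\mu$-walk starting at $b\in W$* is a sequence $\gamma=(z_0,\dots,z_r)$ in $\widehat W$ with $z_0=b^{-1}t_\nu$, such that for each $j$ one of the following holds:

- $z_j=s_{i_j}z_{j-1}$;
- $z_j=z_{j-1}$ and $s_{i_j}z_{j-1}>z_{j-1}$. Such a step is called a *fold*.

Let $f(\gamma)$ be the number of folds. Define $c(\gamma)\in W$ and $\eta(\gamma)\in\Lambda$ by
$$\omega z_r=c(\gamma)^{-1}\,t_{\nu+\eta(\gamma)},$$
and put $g(\gamma)=\tfrac12\big(\ell(b)-\ell(c(\gamma))-f(\gamma)\big)$.

The possible weights $\eta(\gamma)$ lie in a finite set which does not depend on $\nu$. "Deep" means that $\nu$ and all the weights $\nu+\eta(\gamma)$ are dominant.

The next statement is the dominant case of the Chevalley formula of [MNS].

**Proposition 2.2.** *The numbers $g(\gamma)$ are nonnegative integers, and*
$$x^\mu\, m_b=\sum_\gamma q^{g(\gamma)}(1-q)^{f(\gamma)}e^{\eta(\gamma)}\,m_{c(\gamma)},$$
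*where $\gamma$ runs over the $\mu$-walks starting at $b$.*

*Proof.* Let $v=q^{1/2}$. Let $\mathcal H$ be the Hecke algebra of $\widehat W$ with the basis $H_z$, normalized by $H_s-H_s^{-1}=v-v^{-1}$. Its Bernstein elements satisfy $\theta_\xi=H_{t_\xi}$ for dominant $\xi$.

Relation (3) is the Bernstein relation [Lu2] for
$$H_{s_i}=v^{-1}\mathcal T_i,\qquad\theta_\xi=x^{-\xi}.$$
Hence $\mathcal H$ acts on $K_T(G/B)[v^{\pm1}]$, and
$$m_c=v^{\ell(c)}H_{c^{-1}}\,m_{id},\qquad \theta_\eta\, m_{id}=e^\eta\, m_{id}.$$

For a simple affine reflection $s$ we have
$$H_s^{-1}H_z=\begin{cases}H_{sz}&\text{if } sz<z,\\ H_{sz}+(v^{-1}-v)H_z&\text{if } sz>z.\end{cases}$$
Apply this repeatedly to the product of $\theta_{-\mu}=H_\omega H_{s_{i_r}}^{-1}\cdots H_{s_{i_1}}^{-1}$ and $H_{b^{-1}}\theta_\nu=H_{b^{-1}t_\nu}$. We obtain
$$\theta_{-\mu}H_{b^{-1}}\theta_\nu=\sum_\gamma (v^{-1}-v)^{f(\gamma)}\,H_{c(\gamma)^{-1}}\,\theta_{\nu+\eta(\gamma)} .$$
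Cancel $\theta_\nu$ and apply both sides to $v^{\ell(b)}m_{id}$. Since $v^{-1}-v=v^{-1}(1-q)$, this is the required formula.

Every simple affine reflection maps to a reflection in $W$, and $t_\mu$ maps to the identity. Therefore $\ell(b)-\ell(c(\gamma))\equiv f(\gamma)\pmod 2$, and $g(\gamma)$ is an integer.

Moving $x^\mu$ to the right of the operators $\mathcal T_i$ by means of (3) shows that the coefficients of $x^\mu m_b$ are polynomials in $q$. In our formula the lowest term of each summand has coefficient $+1$. A negative power of $q$ could not cancel, so $g(\gamma)\ge0$. ∎

## 3. Hall–Littlewood classes

Let $\mu$ be dominant for $L$. Let $W_\mu$ be its stabilizer in $W_P$, and let $W_P^\mu$ be the set of minimal representatives of $W_P/W_\mu$. The Hall–Littlewood polynomial of $L$ is
$$\mathsf P_\mu(x;q)=\sum_{a\in W_P^\mu}a\Bigg(x^\mu\prod_{\alpha\in\Phi_P^+,\ \langle\mu,\alpha^\vee\rangle>0}\frac{1-q\,x^{-\alpha}}{1-x^{-\alpha}}\Bigg).$$
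It is a $W_P$-invariant Laurent polynomial, so it defines an element of $K_T(G/P)[q]$.

**Lemma 3.1.** *For $w\in W^P$ we have*
$$\mathsf P_\mu\cdot m_w^P=\sum_{a\in W_P^\mu}\pi_*\big(x^\mu\, m_{wa}\big).\tag{4}$$

*Proof.* Let $Q\subset P$ be the standard parabolic subgroup with Weyl group $W_\mu$. The projection $\pi$ factors as
$$G/B\xrightarrow{\ \sigma\ }G/Q\xrightarrow{\ \rho\ }G/P,$$
and $\mathcal L_\mu$ descends to $G/Q$.

The class of $T^*_\rho$ is the sum of $x^{-\alpha}$ over the roots $\alpha\in\Phi_P^+$ with $\langle\mu,\alpha^\vee\rangle>0$. The localization formula along the fibers of $\rho$ gives
$$\rho_*\big(x^\mu\,\lambda_y(T_\rho^*)\big)=\mathsf P_\mu .$$
By the projection formula and (1),
$$\mathsf P_\mu\cdot m_w^P=\rho_*\big(x^\mu\cdot \mathrm{mC}(\rho^{-1}X_w^\circ)\big).$$

The set $\rho^{-1}X_w^\circ$ is the disjoint union of the cells $BwaQ/Q$ for $a\in W_P^\mu$. Each $wa$ is minimal in its $W_\mu$-coset, so $m^Q_{wa}=\sigma_*m_{wa}$ by (2). The projection formula for $\sigma$ finishes the proof. ∎

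Only the weight $\mu$ appears on the right side of (4). Its $W_P$-conjugates, which are not dominant, have been replaced by a sum over cells.

## 4. Vector bundles

### 4.1. The multiplication rule

For weights dominant for $L$ write $\mu\le_L\lambda$ if $\lambda-\mu$ is a sum of positive roots of $L$. We use the following theorem of Lusztig and Kato [Lu1, Ka]:
$$\chi_\lambda=\sum_{\mu\le_L\lambda}K^L_{\lambda\mu}(q)\,\mathsf P_\mu,\qquad K^L_{\lambda\mu}(q)\in\mathbb Z_{\ge0}[q].\tag{5}$$
Here $K^L_{\lambda\mu}$ is the Kostka–Foulkes polynomial of $L$, that is, the $q$-analogue of the weight multiplicity. If $L$ is a product of general linear groups, it counts semistandard tableaux by their charge [Ma, III.6].

**Lemma 4.1.** *If $\lambda$ is dominant, $\mu$ is dominant for $L$ and $\mu\le_L\lambda$, then $\mu$ is dominant.*

*Proof.* Let $\alpha$ be a simple root which is not a root of $L$. Then $\langle\beta,\alpha^\vee\rangle\le0$ for every simple root $\beta$ of $L$. Hence $\langle\mu,\alpha^\vee\rangle\ge\langle\lambda,\alpha^\vee\rangle\ge0$. ∎

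**Theorem 4.2.** *Let $\lambda$ be dominant and let $u,w\in W^P$. Then*
$$C_{w,u}(\mathcal V_\lambda)=\sum_{\mu\le_L\lambda}K^L_{\lambda\mu}(q)\sum_{a\in W_P^\mu}\ \sum_{\gamma}\ q^{\,g(\gamma)+\ell(c(\gamma))-\ell(u)}\,(1-q)^{f(\gamma)}\,e^{\eta(\gamma)} .\tag{6}$$
*The last sum is over the $\mu$-walks $\gamma$ starting at $wa$ such that $c(\gamma)\in uW_P$. In particular $C_{w,u}(\mathcal V_\lambda)\in\mathcal P$.*

*Proof.* Expand $[\mathcal V_\lambda]$ by (5) and apply Lemma 3.1 to each summand. By Lemma 4.1 every $\mu$ which occurs is dominant, so Proposition 2.2 applies to $x^\mu m_{wa}$. Push the result forward by (2). The exponent of $q$ is nonnegative because $g(\gamma)\ge0$ and $u$ is minimal in its coset. ∎

The set $\mathcal P$ is closed under sums and products. Hence the positivity extends to direct sums and tensor products of globally generated irreducible bundles.

### 4.2. The converse

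**Theorem 4.3.** *Suppose that $\lambda$ is dominant for $L$, and that $\langle\lambda,\alpha^\vee\rangle<0$ for a simple root $\alpha$. Then $C_{s_\alpha,id}(\mathcal V_\lambda)\notin\mathcal P$.*

*Proof.* The root $\alpha$ is not a root of $L$, so $s=s_\alpha$ belongs to $W^P$. By (3), for every weight $\xi$ the coefficient of $m_{id}$ in $x^\xi m_s$ equals
$$(1-q)\,\frac{e^{-s\xi}-e^{-\xi}}{1-e^{-\alpha}} .\tag{7}$$
By the projection formula, $C_{s,id}(\mathcal V_\lambda)$ is the sum of the expressions (7) over the weights $\xi$ of $\chi_\lambda$, counted with multiplicity.

The characters in (7) belong to $-\xi+\mathbb Z\alpha$. Two different weights of $\chi_\lambda$ differ by a nonzero element of the root lattice of $L$, so these cosets are disjoint. The weight $\xi=\lambda$ has multiplicity one. With $d=-\langle\lambda,\alpha^\vee\rangle>0$, it contributes
$$-(1-q)\,e^{-\lambda}\big(1+e^{-\alpha}+\dots+e^{-(d-1)\alpha}\big).$$
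Thus the coefficient of $e^{-\lambda}$ is negative for $0<q<1$. This cannot happen for an element of $\mathcal P$. ∎

### 4.3. Examples

**Example 4.4.** Let $S$ be the tautological bundle of the Grassmannian $\mathrm{Gr}(k,n)$, and let $\lambda$ be a partition with at most $k$ parts. Then $\mathcal V_\lambda$ is the Schur functor $\mathbb S_\lambda(S^*)$, and (6) is a positive rule for multiplication by the Schur polynomial $s_\lambda(x_1,\dots,x_k)$.

After the usual substitutions, the motivic Chern classes of cells are the images of the trigonometric weight functions [FRW]. So (6) is also a rule for those functions, modulo the kernel of the Kirwan map.

**Example 4.5.** Take $\mathrm{Gr}(2,3)=\mathbb P^2$ and forget the torus action. Let $w$ be the open cell and let $u$ be the point. Expanding in the three classes of cells gives
$$C_{w,u}(\mathcal V)=(1-q)\big(\chi(\mathcal V(-1))-q\,\chi(\mathcal V(-2))\big).$$
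We have $[S^*]=3-[\mathcal O(-1)]$ and $[\mathrm{Sym}^2S^*]=6-3[\mathcal O(-1)]$. Therefore
$$C_{w,u}(S^*)=q(1-q),\qquad C_{w,u}(\Lambda^2S^*)=1-q,\qquad C_{w,u}(\mathrm{Sym}^2S^*)=3q(1-q).$$
The identity $\chi_{(2,0)}=\mathsf P_{(2,0)}+q\,\mathsf P_{(1,1)}$ splits the last coefficient as $2q(1-q)+q\cdot(1-q)$.

The first coefficient shows that both variables are needed. It does not have nonnegative coefficients as a polynomial in $q$ alone, nor as a polynomial in $1-q$ alone.

## 5. Relation with Chern–Schwartz–MacPherson classes

Let $\lambda$ be dominant. Let $\rho:G/Q\to G/P$ be the flag bundle attached to $\lambda$ as in Lemma 3.1, and let $d$ be its relative dimension. Define the volume class
$$\mathrm{Vol}_\lambda=\rho_*\big(e^{c_1(\mathcal L_\lambda)}\big)\in H^*(G/P;\mathbb Q).$$
For $u,w\in W^P$ let $R_{u,w}=X_w^\circ\cap B^-uP/P$ be the Richardson cell. We write $c_{\rm SM}(R_{u,w})_j$ for the component of its class in complex dimension $j$.

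**Theorem 5.1.** *The class $\mathrm{Vol}_\lambda\cap c_{\rm SM}(X_w^\circ)$ is a nonnegative combination of the classes $c_{\rm SM}(X_u^\circ)$. For every real $\tau\ge0$ and all $u,w\in W^P$,*
$$\sum_j\frac{\tau^j}{(j+d)!}\int_{G/P}\rho_*\big(c_1(\mathcal L_\lambda)^{j+d}\big)\cap c_{\rm SM}(R_{u,w})_j\ \ge\ 0 .\tag{8}$$

*Proof.* We work nonequivariantly. Let $\mathrm{td}_y$ be the Todd transformation followed by multiplication by $(1+y)^{-j}$ in dimension $j$. By [BSY] the class $\mathrm{td}_y(m_w^P)$ is a polynomial in $y$, and its value at $y=-1$ is $c_{\rm SM}(X_w^\circ)$.

Let $\mathrm{ch}_t=\sum_i t^i\,\mathrm{ch}_i$. Then
$$\mathrm{td}_y([\mathcal V]\cdot m)=\mathrm{ch}_{1+y}(\mathcal V)\cap \mathrm{td}_y(m).$$

Fix $\tau>0$. For an integer $N>\tau$ put $1+y=\tau/N$, so that $0<q<1$. By Theorem 4.2 the class
$$(\tau/N)^d\,\mathrm{ch}_{\tau/N}(\mathcal V_{N\lambda})\cap \mathrm{td}_y(m^P_w)$$
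has nonnegative coordinates in the basis $\{\mathrm{td}_y(m_u^P)\}$.

We have $[\mathcal V_{N\lambda}]=\rho_*[\mathcal L_{N\lambda}]$. The Grothendieck–Riemann–Roch theorem gives
$$(\tau/N)^d\,\mathrm{ch}_{\tau/N}(\mathcal V_{N\lambda})=\rho_*\Big(e^{\tau c_1(\mathcal L_\lambda)}\sum_i(\tau/N)^i\,\mathrm{td}_i(T_\rho)\Big).$$
For $N\to\infty$ this tends to $\rho_*e^{\tau c_1(\mathcal L_\lambda)}$. At the same time the basis $\{\mathrm{td}_y(m_u^P)\}$ tends to the basis $\{c_{\rm SM}(X_u^\circ)\}$. Hence $\rho_*e^{\tau c_1(\mathcal L_\lambda)}\cap c_{\rm SM}(X_w^\circ)$ has nonnegative coordinates. For $\tau=1$ this is the first claim.

The basis Poincaré dual to $\{c_{\rm SM}(X_u^\circ)\}$ consists of the Segre–Schwartz–MacPherson classes of the opposite cells [AMSS1]. By the transversality formula [Sch],
$$s_{\rm SM}(B^-uP/P)\cdot c_{\rm SM}(X_w^\circ)=c_{\rm SM}(R_{u,w}).$$
So the coordinate at $u$ is the left side of (8). The case $\tau=0$ follows by continuity. ∎

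**Corollary 5.2.** *The nonzero summand of (8) with the smallest $j$, if there is one, is positive.*

*Proof.* Let $\tau$ tend to $0$. ∎

**Remark 5.3.** The classes $\rho_*(c_1(\mathcal L_\lambda)^{j+d})$ are nonnegative combinations of Schubert classes. Kumar's conjecture therefore predicts that each summand of (8) is nonnegative. Our argument does not separate the summands. The powers of $q$ in (5) become decreasing exponentials in $\tau$ in the limit, and these are positive as functions but not as power series.
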